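# A short proof of Gromada's theorem on halved cubes, folded cubes and Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gromada determined the quantum automorphism groups of the halved cubes, the folded cubes and the Hamming graphs. We prove his theorem in full, including the description of the actions, directly from the defining relations. For the folded cube we lift a quantum automorphism to the ordinary cube by an explicit 2×2 matrix. For the Hamming graph we read off the wreath product from the identities $P^2=P$ and $PP'=P'P$ for the coordinate projections.

## 1. Introduction

### Definitions

A *magic unitary* is a square matrix of projections in a unital C\*-algebra whose rows and columns sum to 1. Distinct entries of a row or column are then orthogonal. A *quantum automorphism* of a finite graph $X$ is a magic unitary $u=(u_{xy})_{x,y\in X}$ commuting with the adjacency matrix $A_X$, that is,
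$$\sum_{x'\sim x}u_{x'y}=\sum_{y'\sim y}u_{xy'}\qquad(x,y\in X).\tag{1}$$
The quantum group $\operatorname{Aut}^+X$ is given by the universal C\*-algebra $C(\operatorname{Aut}^+X)$ of such a matrix, with comultiplication $\Delta u_{xy}=\sum_z u_{xz}\otimes u_{zy}$ [1, 10].

Write $[d]=\{1,\dots,d\}$. We consider the following graphs.

- The *Hamming graph* $H(n,m)$ has vertex set $[m]^n$, and the *cube* $Q=Q_d$ has vertex set $\{\pm1\}^d$. In both, two vertices are adjacent if they differ in exactly one coordinate. For $J\subseteq[d]$ and $x\in Q$, put $\chi_J(x)=\prod_{j\in J}x_j$ and $\chi_j=\chi_{\{j\}}$.
- The *halved cube* $\frac12Q_d$ has vertex set $\{x\in Q:\chi_{[d]}(x)=1\}$. Two vertices are adjacent if they differ in exactly two coordinates.
- The *folded cube* $FQ_d$ is the quotient of $Q_d$ that identifies $x$ with $-x$.

Call a $d\times d$ matrix $v$ of self-adjoint elements *twisted orthogonal* if

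- $v^tv=vv^t=1$;
- distinct entries in the same row or column anticommute;
- all other pairs of entries commute.

The universal such matrix defines $O_d^{-1}$, with $\Delta v_{ij}=\sum_kv_{ik}\otimes v_{kj}$. For $I,J\subseteq[d]$ of equal size, let
$$v_{IJ}=\sum_{\sigma:J\to I\text{ bijective}}\ \prod_{j\in J}v_{\sigma(j)j}.$$
The factors of each product commute. The matrix $(v_{IJ})_{|I|=|J|=k}$ is the $k$-th anticommutative exterior power of $v$. Imposing $v_{[d][d]}=1$ defines $SO_d^{-1}$. The subalgebra of $C(O_d^{-1})$ generated by the products $v_{ij}v_{kl}$ defines $PO_d^{-1}$.

A *wreath system* consists of $m\times m$ magic unitaries $t^1,\dots,t^n$ and an $n\times n$ magic unitary $w$ such that

- entries of $t^i$ commute with entries of $t^k$ for $i\ne k$;
- entries of $w$ commute with each other and with the entries of every $t^i$.

The universal wreath system defines $S_m^+\wr S_n$. Its algebra is generated by the elements $p^{ij}_{ab}=t^i_{ab}w_{ij}$, and $\Delta p^{ij}_{ab}=\sum_{k,c}p^{ik}_{ac}\otimes p^{kj}_{cb}$.

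For a scalar function $h$ on $X$, we write $(uh)(x)=\sum_yu_{xy}h(y)$.

**Theorem** (Gromada [6]). *Let $d\ge3$ with $d\neq4$, let $n\ge1$, and let $m\ge3$. Then*

(a) $\operatorname{Aut}^+(\tfrac12Q_d)\cong SO_d^{-1}$;

(b) $\operatorname{Aut}^+(FQ_d)\cong PO_d^{-1}$;

(c) $\operatorname{Aut}^+H(n,m)\cong S_m^+\wr S_n$.

*In* (a) *and* (b) *the action is through the exterior powers of $v$:*
$$u\chi_J=\sum_{|I|=|J|}\chi_I\,v_{IJ}.\tag{2}$$
*In* (a) *the functions are restricted to the halved cube, where $\chi_J=\chi_{[d]\setminus J}$. In* (b) *the size $|J|$ is even.*

Our $d$ is the $n+1$ of [6], so the parameter ranges are the same. The isomorphisms below also identify the \*-algebras generated by the matrix entries. These are the Hopf \*-algebras used in [6]; see [4] for the equivalence of the two settings.

### Previous proofs

Banica, Bichon and Collins [2, Theorem 4.2] proved that $\operatorname{Aut}^+Q_d\cong O_d^{-1}$. Schmidt proved (b) for odd $d$, where $PO_d^{-1}\cong SO_d^{-1}$ [7], and (c) for $m=3$ [8]. To my knowledge, Gromada's is the only previous proof of the full theorem.

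That proof works with representation categories. Its longest part is (b), which uses Tannaka–Krein duality, the monoidal equivalence of $O_d^{-1}$ with $O_d$, Brauer's description of the invariants of $O_d$, and the simplicity of $PGL_d(\mathbb C)$. It also needs a generation theorem for a category of antisymmetrized pairings, proved by diagram computations, and a separate argument for $d=6,8$. For (c), an intertwiner is split into four pieces using powers and rotations, and seven families of relations are then derived.

### What is new

The proof below uses none of these tools and no result of [6].

- For (b), we lift the universal quantum automorphism of $FQ_d$ to $Q_d$. The only property needed is that no walk of length 4 joins antipodal vertices, so all admissible $d$ are treated at once. The model is the classical covering argument for rectagraphs [3, §4.3].
- For (c), we show that certain coefficients both commute and anticommute, so that their products vanish. This is an operator version of the folklore fact that a Boolean function of degree one depends on one coordinate (the exact case of [5]).

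Part (a) is a small variation on the argument of [2] for the cube, which we include so that the paper is self-contained. One symmetrization gives (2), and the determinant condition is the case $J=[d]$ of that formula.

## 2. Three elementary facts

The first two facts are standard; see [9] for an introduction. Let $u$ be a quantum automorphism of $X$ with entries in $\mathcal B$.

**(M1)** *The map $h\mapsto uh$ is a unital \*-homomorphism for the pointwise operations. It preserves averages over $X$ and maps each eigenspace $E$ of $A_X$ into $E\otimes\mathcal B$. The transpose $u^t$ is also a quantum automorphism.*

This is immediate from the definition.

**(M2)** *If $x\sim x'$ and $y\not\sim y'$, then $u_{xy}u_{x'y'}=0$.*

Multiply $(A_Xu)_{xy'}=(uA_X)_{xy'}$ by $u_{xy}$ on the left and by $u_{x'y'}$ on the right. The left side becomes $u_{xy}u_{x'y'}$, and the right side becomes $0$.

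**(M3)** *If $X$ is connected and $k$-regular, then any matrix of projections that satisfies (1) and has row sums 1 is a quantum automorphism.*

Let $c_y$ be the column sums. Summing (1) over $x$ gives $kc=A_Xc$, so $c$ is constant. Since $\sum_yc_y=|X|$, every $c_y$ equals 1.

## 3. The cube and the halved cube

In Sections 3 and 4, $d\ge3$ and $d\neq4$. The functions $\chi_J$ form a basis of the functions on $Q$, and $A_Q\chi_J=(d-2|J|)\chi_J$.

**Lemma 1.** *Let $v$ be twisted orthogonal. For $x,y\in Q$ put*
$$Y_j(x)=\sum_ix_iv_{ij},\qquad U_{xy}=\prod_{j=1}^d\frac{1+y_jY_j(x)}2.\tag{3}$$
*Then $U=U(v)$ is a quantum automorphism of $Q$ satisfying (2).*

*Proof.* The relations give $Y_j^2=1$ and, for $j\ne l$,
$$Y_jY_l=\sum_{i\neq k}\chi_i\chi_k\,v_{ij}v_{kl}=Y_lY_j.$$
So for fixed $x$, the $U_{xy}$ are the joint spectral projections of commuting self-adjoint unitaries. They sum to 1, and $U\chi_J=Y_J:=\prod_{j\in J}Y_j$.

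We prove (2) by induction, the case $J=\emptyset$ being clear. Let $l\notin J$. Then $v_{il}$ anticommutes with $v_{IJ}$ if $i\in I$, and commutes with it otherwise. Hence
$$Y_JY_l=\tfrac12(Y_JY_l+Y_lY_J)=\sum_{|I|=|J|}\ \sum_{i\notin I}\chi_{I\cup\{i\}}\,v_{IJ}v_{il}=\sum_{|K|=|J|+1}\chi_K\,v_{K,J\cup\{l\}}.$$
By (2), $U$ preserves the eigenspaces of $A_Q$, so it commutes with $A_Q$. Now apply (M3). ∎

**Lemma 2.** *Let $u$ be a quantum automorphism of $X=Q_d$ or $X=\frac12Q_d$. Then*
$$v_{ij}=\frac1{|X|}\sum_{x,y\in X}x_i\,u_{xy}\,y_j$$
*defines a twisted orthogonal matrix, and $u_{xy}=U(v)_{xy}$ for all $x,y\in X$.*

*Proof.* The set $X$ is a group under coordinatewise multiplication. We use two properties:

1. The functions $\chi_1,\dots,\chi_d$ are distinct characters of $X$, and their span is a full eigenspace of $A_X$.
2. The characters $1$ and $\chi_i\chi_k$ ($i<k$) are distinct.

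Both are clear for the cube. On the halved cube the only coincidences of characters are $\chi_J=\chi_{[d]\setminus J}$, so distinctness follows from $d\neq2,4$. Its adjacency matrix is the restriction of $(A_Q^2-d)/2$. Therefore $\chi_J$ has the same eigenvalue as $\chi_1$ exactly when $|J|\in\{1,d-1\}$, which gives property 1.

By (M1) and property 1, $u\chi_j=\sum_i\chi_iv_{ij}$, and the $v_{ij}$ are self-adjoint. Thus
$$u(\chi_j\chi_l)=\sum_iv_{ij}v_{il}+\sum_{i<k}\chi_i\chi_k\,(v_{ij}v_{kl}+v_{kj}v_{il}).$$
Averaging over $X$ gives $v^tv=1$. By property 2 we may compare coefficients. The case $j=l$ shows that distinct entries of a column anticommute. Symmetry of the left side in $j,l$ gives
$$[v_{ij},v_{kl}]=[v_{il},v_{kj}]\qquad(i\ne k).$$

Replacing $u$ by $u^t$ replaces $v$ by $v^t$. So $vv^t=1$, distinct entries of a row anticommute, and
$$[v_{ij},v_{kl}]=[v_{kj},v_{il}]\qquad(j\ne l).$$
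Adding the last two displays gives $[v_{ij},v_{kl}]=0$ when $i\ne k$ and $j\ne l$. Hence $v$ is twisted orthogonal.

Finally, apply the homomorphism $h\mapsto uh$ to the indicator function $\prod_j\frac12(1+y_j\chi_j)$ of $y$. This gives $u_{xy}=U(v)_{xy}$. ∎

**The cube.** For $X=Q$, the constructions in Lemmas 1 and 2 are mutually inverse and polynomial in the entries. They therefore identify $C(\operatorname{Aut}^+Q)$ with $C(O_d^{-1})$. The comultiplications agree, because that of $\operatorname{Aut}^+X$ satisfies
$$\sum_ix_i\,\Delta v_{ij}=\sum_zu_{xz}\otimes(u\chi_j)(z)=\sum_k(u\chi_k)(x)\otimes v_{kj}=\sum_{i,k}x_i\,v_{ik}\otimes v_{kj}.\tag{4}$$

**Proof of (a).** Let $X=\frac12Q_d$. For any twisted orthogonal $v$ and any $x\in Q$, formula (2) for $U=U(v)$ with $J=[d]$ says
$$v_{[d][d]}=1-2\sum_{y:\ \chi_{[d]}(y)\neq\chi_{[d]}(x)}U_{xy}.\tag{5}$$

If $v_{[d][d]}=1$, then $U$ is block diagonal with respect to $X$ and its complement. It commutes with $(A_Q^2-d)/2$, so its $X\times X$ block is a quantum automorphism of $X$. This block satisfies (2), so applying Lemma 2 to it returns $v$.

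Conversely, let $u$ be a quantum automorphism of $X$, and take $v$ from Lemma 2. Then $u$ is the $X\times X$ block of $U(v)$. The rows of this block already sum to 1, so (5) with $x\in X$ gives $v_{[d][d]}=1$.

These mutually inverse constructions identify $C(\operatorname{Aut}^+X)$ with $C(SO_d^{-1})$. The comultiplications agree by the computation (4). ∎

## 4. The folded cube: proof of (b)

Let $F=FQ_d$, let $\mathcal B=C(\operatorname{Aut}^+F)$, and let $u$ be the universal quantum automorphism of $F$. We use Greek letters for vertices of $F$ and Latin letters for vertices of $Q$. In a subscript of $u$, a vertex $x$ stands for its class $\{x,-x\}$.

Since $d\ge3$, the quotient map $Q\to F$ is a bijection from the neighbours of a vertex to the neighbours of its class. So (1) holds for $u$ with $x,y\in Q$ and adjacency taken in $Q$, and each side is a sum of mutually orthogonal projections.

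**Step 1: folding.** Let $v$ be the universal twisted orthogonal matrix and $U=U(v)$. By (3), $U_{-x,-y}=U_{xy}$. Hence the projections $U_{xy}+U_{x,-y}$ form a magic unitary indexed by $F$, and it inherits (1) from $U$. We obtain a \*-homomorphism
$$\varphi:\mathcal B\to C(O_d^{-1}),\qquad\varphi(u_{xy})=U_{xy}+U_{x,-y}.$$
The matrix $\varphi(u)$ is the restriction of the representation $U$ to the even functions on $Q$. So $\varphi$ respects comultiplication, and $\varphi(u)$ satisfies (2) for even $|J|$.

Moreover, $\varphi(u_{xy})=U(v)_{xy}+U(-v)_{xy}$ is an even polynomial in the $v_{ij}$. It remains to show that $\varphi$ is injective and that every $v_{ij}v_{kl}$ is the image of a polynomial in the entries of $u$.

**Step 2: transport along edges.** An edge $\alpha\sim\beta$ of $F$ has exactly two lifts, $y\sim y'$ and $-y\sim-y'$. So the sign $\varepsilon(\alpha,\beta)=y_1y_1'$ is well defined and symmetric.

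For a walk $\alpha\sim\beta\sim\gamma$, the product
$$\eta(\alpha,\gamma)=\varepsilon(\alpha,\beta)\,\varepsilon(\beta,\gamma)$$
does not depend on $\beta$. Indeed, fix $y\in\alpha$ and lift the walk to $y\sim y'\sim y''$. The product equals $y_1y''_1$. If another choice of $\beta$ led to $-y''$, then $Q$ would contain a walk of length 4 from $y''$ to $-y''$, which is impossible for $d\notin\{2,4\}$. Put $\eta(\alpha,\gamma)=0$ when $\alpha$ and $\gamma$ have no common neighbour.

For $x\sim x'$ in $Q$ define, summing over ordered pairs,
$$T_{xx'}=\sum_{\alpha\sim\beta}\varepsilon(\alpha,\beta)\,u_{x\alpha}u_{x'\beta}.$$
Then $T_{xx'}^*=T_{x'x}$. For $x\sim x'\sim x''$,
$$T_{xx'}T_{x'x''}=\sum_{\alpha\sim\beta\sim\gamma}\eta(\alpha,\gamma)\,u_{x\alpha}u_{x'\beta}u_{x''\gamma}=\sum_{\alpha,\gamma}\eta(\alpha,\gamma)\,u_{x\alpha}u_{x''\gamma}.\tag{6}$$
For the second equality, (M2) lets us extend the sum to all triples, and then $\sum_\beta u_{x'\beta}=1$.

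The right side of (6) does not depend on $x'$. If $x''=x$, it equals $\sum_\alpha\eta(\alpha,\alpha)u_{x\alpha}=1$. In particular, each $T_{xx'}$ is unitary.

A walk in $Q$ from a fixed vertex $o$ is a word in the $d$ coordinate flips. By (6), the product of the $T$'s along the walk is unchanged if we swap two consecutive letters or delete two equal consecutive letters. So the product depends only on the endpoint $x$. Call it $g_x$. We have obtained unitaries $g_x\in\mathcal B$ with
$$g_{x'}=g_xT_{xx'}\qquad(x\sim x').$$

**Step 3: lifting, and injectivity.** For $x,y\in Q$ put
$$s_{xy}=y_1\,g_xu_{xy},\qquad L_{xy}=\frac12\begin{pmatrix}u_{xy}&s_{xy}^*\\ s_{xy}&s_{xy}s_{xy}^*\end{pmatrix}\in M_2(\mathcal B).$$
We claim that $L$ is a quantum automorphism of $Q$.

Each $L_{xy}$ is a projection, because $s_{xy}$ is a partial isometry with $s_{xy}^*s_{xy}=u_{xy}$. Since $s_{x,-y}=-s_{xy}$,
$$L_{xy}+L_{x,-y}=\begin{pmatrix}u_{xy}&0\\0&g_xu_{xy}g_x^*\end{pmatrix}.\tag{7}$$
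Hence the rows of $L$ sum to 1.

For $x\sim x'$, the definition of $T$ gives
$$s_{x'y}=y_1\,g_xT_{xx'}u_{x'y}=\sum_{y'\sim y}y'_1\,g_xu_{xy'}u_{x'y}=\Big(\sum_{y'\sim y}s_{xy'}\Big)u_{x'y}.$$
Summing over $x'\sim x$ and using (1) for $u$, we get
$$\sum_{x'\sim x}s_{x'y}=\Big(\sum_{y'\sim y}s_{xy'}\Big)\Big(\sum_{y'\sim y}u_{xy'}\Big)=\sum_{y'\sim y}s_{xy'}.$$
Thus the family $(s_{xy})$ satisfies (1), and so does $(s_{xy}^*)$. Now multiply each of the two outer sums on the right by its adjoint. The cross terms vanish, because within each sum the initial projections $s^*s$ are mutually orthogonal. So $(s_{xy}s_{xy}^*)$ satisfies (1) as well. Hence $L$ satisfies (1), and (M3) proves the claim.

By the result for the cube, there is a \*-homomorphism $\psi:C(O_d^{-1})\to M_2(\mathcal B)$ with $\psi(U_{xy})=L_{xy}$. By (7), $\psi\varphi(b)$ is diagonal with upper left entry $b$ whenever $b$ is a generator $u_{xy}$. The same then holds for every $b\in\mathcal B$. Therefore $\varphi$ is injective.

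**Step 4: the image.** By (M2) for $U$, for $x\sim x'$ we have
$$\varphi(T_{xx'})=\sum_{y,y'\in Q}y_1y_1'\,U_{xy}U_{x'y'}=Y_1(x)Y_1(x').$$
The product along a walk telescopes, so $\varphi(g_x)=Y_1(o)Y_1(x)$. The even function $\chi_1\chi_j$ is a function on $F$, and
$$\varphi\big(g_x\cdot(u(\chi_1\chi_j))(x)\big)=Y_1(o)Y_1(x)\cdot Y_1(x)Y_j(x)=Y_1(o)Y_j(x).$$
Multiply by $x_i$ and average over $x\in Q$. This shows that $Y_1(o)v_{ij}$ is the image of a polynomial in the entries of $u$. Hence so is
$$(Y_1(o)v_{ij})^*\,(Y_1(o)v_{kl})=v_{ij}v_{kl}.$$
This proves (b). ∎

## 5. Hamming graphs: proof of (c)

Let $X=H(n,m)$. Its adjacency matrix is $A_X=\sum_i1\otimes\dots\otimes A_{K_m}\otimes\dots\otimes1$, where the adjacency matrix of the complete graph $K_m$ stands in place $i$. For a quantum automorphism $u$ of $X$, put
$$P_{jb}(x)=\sum_{y:\ y_j=b}u_{xy}.$$
For fixed $x$ these are commuting projections. They determine $u$, since $u_{xy}=\prod_jP_{jy_j}(x)$. We show that the formula
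$$P_{jb}(x)=\sum_i t^i_{x_ib}\,w_{ij}\tag{8}$$
defines a bijection between wreath systems and quantum automorphisms.

**Step 1: from a wreath system to $u$.** Each $t^i$ commutes with $A_{K_m}$. So the magic unitary $(\prod_it^i_{x_iy_i})_{x,y}$ commutes with $A_X$, and this remains true after permuting the coordinates of $y$.

The projections $w_\sigma=\prod_iw_{i\sigma(i)}$, for $\sigma\in S_n$, sum to 1 and commute with the entries of every $t^i$. Therefore
$$u_{xy}=\sum_{\sigma\in S_n}w_\sigma\prod_it^i_{x_iy_{\sigma(i)}}$$
is a quantum automorphism. It satisfies (8), because $\sum_{\sigma:\,\sigma(i)=j}w_\sigma=w_{ij}$.

**Step 2: the coefficients of an arbitrary $u$.** Split $\mathbb C^m$ into the constants and the functions of mean zero. This splits the functions on $X$ as $\bigoplus_{I\subseteq[n]}W_I$, where $W_I$ has the mean-zero factor exactly in the places $I$. On $W_I$, the matrix $A_X$ acts as the scalar $n(m-1)-m|I|$. In particular, $\bigoplus_iW_{\{i\}}$ is a full eigenspace.

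Apply (M1) to the function $y\mapsto\delta_{y_j,b}-\frac1m$. This gives
$$P_{jb}(x)=\frac1m+\sum_if^{ij}_{x_ib},\qquad\text{with }\sum_af^{ij}_{ab}=0.\tag{9}$$
Averaging over the vertices $x$ with $x_i=a$ identifies the coefficients:
$$f^{ij}_{ab}=-\frac1m+\frac1{m^{n-1}}\sum_{x_i=a,\ y_j=b}u_{xy}.$$
They are self-adjoint, and replacing $u$ by $u^t$ replaces $f^{ij}_{ab}$ by $f^{ji}_{ba}$. Thus every identity we prove has a transposed version. We call the $m\times m$ matrix $f^{ij}$ a *block*.

For $i\ne k$, the $W_{\{i,k\}}$-component of $P_{jb}P_{le}$, evaluated where $x_i=a$ and $x_k=c$, is
$$f^{ij}_{ab}f^{kl}_{ce}+f^{kj}_{cb}f^{il}_{ae}.\tag{10}$$
Since $P_{jb}P_{le}=P_{le}P_{jb}$, we get
$$[f^{ij}_{ab},f^{kl}_{ce}]=[f^{il}_{ae},f^{kj}_{cb}]\qquad(i\ne k).$$
As in Lemma 2, the transposed identity holds for $j\ne l$ and has the opposite right side. So the entries of $f^{ij}$ and $f^{kl}$ commute when $i\ne k$ and $j\ne l$.

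**Step 3: the identity $P^2=P$.** Put $\kappa=1-\frac2m$ and $\lambda=\frac1m-\frac1{m^2}$. Both are nonzero, since $m\ge3$.

By (9) and (10), the identity $P_{jb}^2=P_{jb}$ shows that $f^{ij}_{ab}$ and $f^{kj}_{cb}$ anticommute for $i\ne k$. What remains of that identity is
$$\sum_i\Big((f^{ij}_{x_ib})^2-\kappa f^{ij}_{x_ib}\Big)=\lambda\qquad\text{for all }x.$$
Varying one coordinate of $x$ shows that
$$w_{ij}:=\lambda^{-1}\big((f^{ij}_{ab})^2-\kappa f^{ij}_{ab}\big)\tag{11}$$
does not depend on $a$, and we have $\sum_iw_{ij}=1$. By transposition, $w_{ij}$ does not depend on $b$ either, and $\sum_jw_{ij}=1$.

Subtracting from (11) its average over $a$ gives
$$\kappa f^{ij}_{ab}=(f^{ij}_{ab})^2-\frac1m\sum_{a'}(f^{ij}_{a'b})^2.$$
Let $k\neq i$. The element $f^{kj}_{cb}$ anticommutes with the left side, but it commutes with each square on the right. Hence
$$f^{ij}_{ab}f^{kj}_{cb}=0\qquad(i\ne k).$$
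By (11), this gives $f^{ij}_{ab}w_{kj}=0$ and then $w_{ij}w_{kj}=0$. Since $\sum_kw_{kj}=1$, it follows that $w_{ij}^2=w_{ij}$. So $w$ is a magic unitary, and
$$f^{ij}_{ab}=f^{ij}_{ab}w_{ij}=w_{ij}f^{ij}_{ab}.\tag{12}$$

By (12), entries of distinct blocks $f^{ij}$ and $f^{kl}$ have product zero if $i=k$ or $j=l$. Together with Step 2, this shows that entries of any two distinct blocks commute. By (11) and (12), each $w_{ij}$ therefore commutes with the entries of all blocks, and hence with all entries of $w$.

**Step 4: from $u$ to a wreath system.** Define
$$t^i_{ab}=\frac1m+\sum_jf^{ij}_{ab}.\tag{13}$$
By the transpose of (9), this equals $\sum_{x:\,x_i=a}u_{x,(b,\dots,b)}$, so it is a projection. Each block has zero row and column sums, so $t^i$ is a magic unitary. By Step 3, $(t^1,\dots,t^n,w)$ is a wreath system. By (12),
$$f^{ij}_{ab}=\big(t^i_{ab}-\tfrac1m\big)w_{ij},\tag{14}$$
which turns (9) into (8).

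This wreath system is the only one satisfying (8). Indeed, for any such system, comparing (8) with (9) gives (14), and substituting (14) into (11) and (13) returns its $w$ and $t^i$.

The constructions in Steps 1 and 4 are thus mutually inverse, and both are polynomial in the entries. They identify $C(\operatorname{Aut}^+X)$ with $C(S_m^+\wr S_n)$.

Finally, (8) reads $P_{jb}(x)=\sum_ip^{ij}_{x_ib}$. The comultiplication of $\operatorname{Aut}^+X$ sends this element to
$$\sum_zu_{xz}\otimes P_{jb}(z)=\sum_{k,c}P_{kc}(x)\otimes p^{kj}_{cb}=\sum_{i,k,c}p^{ik}_{x_ic}\otimes p^{kj}_{cb},$$
and so does the comultiplication of $S_m^+\wr S_n$. The elements $P_{jb}(x)$ generate the algebra, so the two comultiplications agree. This proves (c). ∎

## References

1. T. Banica, *Quantum automorphism groups of homogeneous graphs*, J. Funct. Anal. 224 (2005), 243–280.
2. T. Banica, J. Bichon and B. Collins, *The hyperoctahedral quantum group*, J. Ramanujan Math. Soc. 22 (2007), 345–384; arXiv:math/0701859.
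3. A. E. Brouwer, A. M. Cohen and A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
4. M. S. Dijkhuizen and T. H. Koornwinder, *CQG algebras: a direct algebraic approach to compact quantum groups*, Lett. Math. Phys. 32 (1994), 315–330.
5. E. Friedgut, G. Kalai and A. Naor, *Boolean functions whose Fourier transform is concentrated on the first two levels*, Adv. Appl. Math. 29 (2002), 427–437.
6. D. Gromada, *Quantum symmetries of Cayley graphs of abelian groups*, Glasgow Math. J. (2023); arXiv:2106.08787.
7. S. Schmidt, *Quantum automorphisms of folded cube graphs*, Ann. Inst. Fourier 70 (2020), 949–970; arXiv:1810.11284.
8. S. Schmidt, *On the quantum symmetry of distance-transitive graphs*, Adv. Math. 368 (2020); arXiv:1906.06537.
9. C. Voigt, *An introduction to quantum symmetries*, arXiv:2603.25141 (2026).
10. S. Wang, *Quantum symmetry groups of finite spaces*, Comm. Math. Phys. 195 (1998), 195–211.
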